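\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\BE}{\begin{equation}} \newcommand{\EE}{\end{equation}}
\newcommand{\D}{\partial} \newcommand{\eps}{\varepsilon}
\newcommand{\taup}{\tau_{ph}} \newcommand{\rr}{{\bf r}}

\title{Nucleation barrier of a Bose gas upon cooling: exact variational principle and two-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formation of superfluid nuclei in an externally cooled Bose gas above the critical temperature is studied in the model of Brener, Iordanskiy and Saptsov. It is shown that the exponent of the nucleation probability is given exactly by a variational principle, with no assumption about the shape of the fluctuation. The optimal fluctuation exists in every dimension, including the infinite plane, and is spherically symmetric. The dimensionless barrier obeys $89.3<I<111.2$ in three dimensions and $11.8<I<14.3$ in two. These bounds exclude the exponent given previously, which is too small by a factor of two. It is found that the barrier survives only if temperature fluctuations at the hydrodynamic cutoff are small. The results extend to all convex cooling laws of bounded slope.
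\end{abstract}

\maketitle

\section{Introduction}

In a system with detailed balance the nucleation rate is governed by the free energy of a stationary critical nucleus \cite{Lan}. The least-action nucleus is known to be spherical \cite{CGM,SY}, so that the barrier follows from an ordinary differential equation. Without detailed balance one has to minimize an action over all histories of the field \cite{FW}. This is usually done numerically \cite{ZV}. Analytic theories have been constructed for large droplets with a thin interface, for conserved \cite{CN} and, recently, nonconserved fields \cite{Cha,Leq}.

A problem of this kind arises in the kinetics of Bose condensation. As an alternative to the Kibble--Zurek scenario \cite{Kib,Zur}, it was proposed in \cite{BIS0,BIS} that a gas cooled by phonon emission can form superfluid nuclei above $T_c$. A region that has accidentally become colder than $T_c$ is compressed, emits phonons faster, and cools further. The random heat flux conserves energy and the emission does not, so detailed balance is broken. The nucleus has no thin interface, and the droplet theories do not apply.

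In \cite{BIS} the Hamilton equations for this fluctuation were solved numerically, assuming spherical symmetry and using a trial form for the boundary of the cold region. Such a calculation does not exclude a cheaper history. The symmetry is not automatic, since optimal histories in heat conduction can break it \cite{SMS}. In two dimensions there is no stationary nucleus, and a finite system size had to be introduced. We are not aware of later work on these questions.

In this work we derive the exponent of the nucleation probability directly from the Langevin equation and determine when it applies. We prove that the optimal fluctuation exists and is spherical, and we enclose its action between analytic bounds that take all histories into account. The bounds are consistent with the dimensionless actions computed in \cite{BIS}, but they rule out the nucleation exponent stated there.

Several of our tools are borrowed. Writing a convex nonlinearity as a maximum of linear ones goes back to Kalaba \cite{Kal}, and testing for runaway with an eigenfunction to Kaplan \cite{Kap}. The comparison of concentrations is standard for parabolic equations \cite{ALT}. Our lower bound is related to the potential-well method \cite{PS}. Rearrangement and the Gagliardo--Nirenberg inequality were applied to the weak-noise KPZ equation in \cite{GLT}, where the noise is multiplicative and nonconserved.

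\section{Temperature fluctuations in the cooled gas}

We take the model of \cite{BIS} as given. At constant pressure the temperature obeys
\BE
\D_tT=\chi\nabla^2T-{\cal R}(T)+\nabla\cdot{\bf q},\qquad
\langle q_i(\rr,t)q_j(0,0)\rangle=\frac{2\chi T_\infty^2}{nc_p}\,\delta_{ij}\delta(\rr)\delta(t).
\EE
Here $\chi$ is the thermal diffusivity, $n$ the density, $c_p$ the specific heat per particle, and $T_\infty>T_c$ the background temperature. The cooling rate is ${\cal R}=(T_c-T)_+/\taup$, where $x_+=\max(x,0)$.

We measure time in units of $\taup$ and length in units of $\sqrt{\chi\taup}$, and set $u=(T_\infty-T)/(T_\infty-T_c)$. In $d$ dimensions,
\BE
\label{lang}
\D_tu=\nabla^2u+f(u)+\sqrt{2\eps}\,\nabla\cdot\boldsymbol\zeta,\qquad
\frac1\eps=\frac{nc_p(T_\infty-T_c)^2}{T_\infty^2}(\chi\taup)^{d/2},
\EE
with $f(u)=(u-1)_+$. We call this the linear law. More generally, we allow any convex $f$ that vanishes for $u\le1$ and has a finite limiting slope $\Lambda>0$. Its Legendre transform
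\BE
f^*(a)=\sup_u\,[au-f(u)]
\EE
is finite for $0\le a<\Lambda$ and infinite outside $[0,\Lambda]$. Also $f^*(a)\ge a$, and $f^*(a)/a$ is nondecreasing. For the linear law $f^*(a)=a$ on $[0,1]$.

The hydrodynamic description needs a short-distance cutoff $\ell$. Let $g_t(\rr)=(4\pi t)^{-d/2}e^{-r^2/4t}$ be the heat kernel. We take the correlator of $\boldsymbol\zeta$ to be $\delta_{ij}\delta(t)g_{\ell^2}(\rr)$. The gas fills the whole space and is in equilibrium at $t=0$, when the cooling is switched on. Then $u=z+v$, where $z$ is the stationary Gaussian field with
\BE
\label{cov}
\langle z(\rr,t)z(0,0)\rangle=\eps\,g_{|t|+\ell^2}(\rr),\qquad
\sigma^2\equiv\langle z^2\rangle=\frac{\eps}{(4\pi\ell^2)^{d/2}},
\EE
and $v\ge0$ is the temperature drop caused by phonons:
\BE
\label{veq}
\D_tv=\nabla^2v+f(z+v),\qquad v|_{t=0}=0.
\EE

Let $\bar v=g_1*v$ be this drop averaged over a diffusion length. We say that nucleation has occurred in a window of size $L$ if $\bar v$ has exceeded a large fixed level $A$, and we study
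\BE
P_L={\rm Prob}\Big\{\max_{r\le L}\bar v(\rr,t=L)>A\Big\}.
\EE
The exponent will turn out to be independent of $A$. The definition refers neither to the shape of the nucleus nor to a stationary state.

\section{A model with one degree of freedom}

The idea of the method can be seen from the equation $\dot u=-u+\Lambda(u-1)_++\sqrt{2\eps}\,\zeta$ with $\Lambda>1$. Its barrier is the area under the restoring force, $\Lambda/[2(\Lambda-1)]$.

Write again $u=z+v$, now with $\langle z(t)z(0)\rangle=\eps e^{-|t|}$. Since $(u-1)_+\ge u-1$, we have $\dot v\ge(\Lambda-1)v+\Lambda(z-1)$. Hence $v$ runs away if
\BE
\int_0^\infty hz\,dt>M,\qquad h=\Lambda e^{-(\Lambda-1)t},\qquad M=\int_0^\infty h\,dt=\frac{\Lambda}{\Lambda-1}.
\EE
The left-hand side is Gaussian, with variance $2\eps D$ and $D=\Lambda/[2(\Lambda-1)]$. To exponential accuracy this event has probability $\exp(-M^2/4\eps D)$, and $M^2/4D$ equals the exact barrier.

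For the field we shall show that nucleation is exactly a union of such linear events. It then remains to find the most probable one.

\section{The nucleation probability}

Let $s$ denote reversed time. For a nonnegative integrable source $h(\rr,s)$ define
\BE
\label{defs}
\Pi=\hat Gh=\int_{-\infty}^s g_{s-s'}*h(s')\,ds',\qquad
M[h]=\iint\Pi\,f^*(h/\Pi),\qquad D[h]=\iint h\,\hat Gh,
\EE
where $\iint$ is the integral over space and time. We call $h$ admissible if $0<M<\infty$, and we put
\BE
\label{I}
I=\inf_{h\ {\rm admissible}}\frac{M[h]^2}{4D[h]}.
\EE
For the linear law, admissibility means that $0\le h\le\hat Gh$ with $h\not\equiv0$, and $M=\iint h$.

For an admissible source $\D_s\Pi=\nabla^2\Pi+a\Pi$, with $a=h/\Pi\in[0,\Lambda]$. The mass $m(s)=\int\Pi\,d^dr$ increases from zero and never exceeds $M$. The maximum principle gives
\BE
\label{smooth}
\Pi(s+1)\le e^\Lambda g_1*\Pi(s).
\EE
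Thus $\Pi$ and $h$ are bounded by a constant times $m(s)$. In particular $D\le{\rm const}\cdot M^2$, and $I>0$.

We shall show that, for every $A$ above a constant $A_0$,
\BE
\label{main}
\lim_{L\to\infty}\ \lim_{\ell,\sigma\to0}\ \eps\ln P_L=-I.
\EE
The inner limit may be taken as either the upper or the lower limit.

Choose any coefficient $a(\rr,t)\in[0,\Lambda]$, let $\Pi\ge0$ solve $-\D_t\Pi=\nabla^2\Pi+a\Pi$, and put $h=a\Pi$. Equation (\ref{veq}) gives
\BE
\label{ident}
\frac d{dt}\int\Pi v\,d^dr=\int[hz-\Pi f^*(a)]\,d^dr+\int\Pi\,[f(u)+f^*(a)-au]\,d^dr.
\EE
The last bracket is nonnegative, and it vanishes when $a$ is a slope of $f$ at $u$. Therefore, for a final condition $\Pi|_{t=L}=\varphi\ge0$ and every realization of the noise,
\BE
\label{dual}
\int\varphi\,v(L)\,d^dr=\max_a\Big\{\iint hz-\mu\Big\},\qquad\mu=\iint\Pi f^*(a),
\EE
with the time integrals over $0<t<L$. Taking $\varphi=g_1(\rr-\rr_0)$, we see that nucleation is the event
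\BE
\label{Y}
Y\equiv\sup_{a,\ r_0\le L}\frac{\iint hz}{A+\mu}>1.
\EE
This is a supremum of centered Gaussian variables.

To bound their variances, note that the Fourier transform of $g_{|t|+\ell^2}$ is $2k^2e^{-k^2\ell^2}/(k^4+\Omega^2)$. The variance of $\iint hz$ is therefore at most $2\eps D[h]$, and its ratio to this value tends to one as $\ell\to0$.

We next complete $h$ to an admissible source. Fix $\bar a\in(0,\Lambda)$ and a ball $B$ about the origin so large that
\BE
\label{eig}
\nabla^2\psi+\bar a\,1_B\psi=\lambda\psi
\EE
has a positive decaying solution with $\lambda>0$. It decays only exponentially, so we can normalize it by $\psi\ge g_1$. The source
\BE
\label{h0}
h_0=\bar a\,1_B\,\psi\,e^{\lambda s}\quad(s<0),\qquad h_0=0\quad(s>0)
\EE
is admissible, with $\hat Gh_0=e^{\lambda s}\psi$ for $s\le0$. Let $A_0=M[h_0]$.

Center $h_0$ at $\rr_0$ and set $s=L-t$. For $s>0$ we have $\hat G(h_0+h)\ge g_s*\varphi+\hat Gh=\Pi$. At fixed $h$ the quantity $\Pi f^*(h/\Pi)$ does not increase with $\Pi$, so $M[h_0+h]\le A_0+\mu$. The definition (\ref{I}) now gives
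\BE
\label{seed}
D[h]\le D[h_0+h]\le\frac{(A_0+\mu)^2}{4I}.
\EE
For $A\ge A_0$, every variable in Eq.~(\ref{Y}) thus has variance at most $\eps/2I$.

All the sources in Eq.~(\ref{Y}) lie below the integrable function $\Lambda e^{\Lambda L}\max_{r_0\le L}g_{1+L-t}(\rr-\rr_0)$. Hence $\langle Y\rangle\le C_L\sigma$, with $C_L$ independent of $\eps$ and $\ell$. The Borell--TIS inequality \cite{AT} states that a supremum of centered Gaussian variables with variances at most $w^2$ exceeds its mean by $x>0$ with probability at most $e^{-x^2/2w^2}$. We obtain the nonasymptotic bound
\BE
\label{upP}
P_L\le\exp\left[-(1-C_L\sigma)^2I/\eps\right]\qquad(C_L\sigma<1).
\EE

For the opposite inequality, take an admissible $h$, with its $\Pi$ and $a$, and a large number $S$. Put $\nu=e^\Lambda\,\Pi(-S-1)\,1_{r\le L}$ and $\varphi_L=\min[\Pi(-S),g_1*\nu]$. By Eq.~(\ref{smooth}), $\varphi_L$ increases to $\Pi(-S)$ as $L\to\infty$.

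Use Eq.~(\ref{dual}) with this final condition and the same $a$, identifying $s=L-t-S$. The resulting source $h_L$ has $\mu\le M[h]$, and it increases to $h1_{s>-S}$ as $L\to\infty$. If nucleation has not occurred, then $\int\varphi_Lv\le\int\nu\bar v\le Ae^\Lambda m(-S-1)$. Nucleation is therefore implied by the single Gaussian event $\iint h_Lz>M[h]+Ae^\Lambda m(-S-1)$, and
\BE
\liminf_{\ell,\sigma\to0}\eps\ln P_L\ge-\frac{\big(M[h]+Ae^\Lambda m(-S-1)\big)^2}{4D[h_L]}.
\EE
Letting $L\to\infty$, then $S\to\infty$, and optimizing over $h$ proves Eq.~(\ref{main}).

The condition $\sigma\to0$ cannot be dropped. Suppose that $\ell\to0$ with $\sigma\ge\sigma_0>0$, and let $Z=z/\sigma$. Since $f(u)\ge f(z)\ge f(\sigma_0Z)$,
\BE
\bar v(0,L)\ge\int_0^Ldt\int g_{1+L-t}\,f(\sigma_0Z)\,d^dr.
\EE
The correlation of $Z$ at any two different times tends to zero with $\ell$. The right-hand side therefore converges in mean square to $L\langle f(\sigma_0Z)\rangle$, where $Z$ is a standard Gaussian variable. It follows that
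\BE
\label{nobar}
P_L\to1\qquad{\rm for}\quad L>A/\langle f(\sigma_0Z)\rangle,
\EE
however small $\eps$ may be. In this regime many small cold spots cool the gas uniformly, and there is no barrier.

\section{Existence and shape of the optimal fluctuation}

We first show that the infimum (\ref{I}) is attained. Take admissible sources with $M[h_n]=1$ and $D[h_n]\to1/4I$. They are uniformly bounded, and $\iint h_n\le1$.

We use the concentration-compactness principle \cite{Lio} in the form given in \cite{MV}. A sequence of positive measures of bounded mass has a subsequence with the following properties. There are sequences of shifts, labeled by $j$ and moving infinitely far apart, along which the measures converge weakly to profiles $h^j$. The pair energy for any continuous kernel vanishing at infinity converges to the sum of the pair energies of the profiles.

As a function of space and time, the kernel of $\hat G$ is such a kernel plus one of arbitrarily small integral. Since the $h_n$ are uniformly bounded, we get $D[h_n]\to\sum_jD[h^j]$, and the shifted $\hat Gh_n$ converge pointwise to $\hat Gh^j$. The integrand of $M$ equals $\sup_u[hu-\Pi f(u)]$, so $M$ is lower semicontinuous on each bounded region. Regions belonging to different $j$ are eventually disjoint, which gives $\sum_jM[h^j]\le1$. Thus
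\BE
\frac1{4I}=\sum_jD[h^j]\le\frac1{4I}\sum_jM[h^j]^2.
\EE
This is possible only if there is a single profile, with $M=1$ and $D=1/4I$. It is a minimizer.

We turn to the symmetry. A function of $\rr$ will be called symmetric if it is radial and nonincreasing. Let $h^\star$ be the symmetric rearrangement of $h$ at each $s$. The Riesz inequality \cite{LL} states that $\int\phi_1\,(g_t*\phi_2)\le\int\phi_1^\star\,(g_t*\phi_2^\star)$ for nonnegative functions. If both are nonzero, equality requires that they be symmetric about the same point. Thus $D[h]\le D[h^\star]$. However, $h^\star$ need not be admissible, and a further construction is required.

For $\phi\ge0$ let $Q_\phi(V)$ be the largest integral of $\phi$ over a set of volume $V$. Write $\phi\prec\phi'$ if $Q_\phi\le Q_{\phi'}$. For symmetric $\phi'$ this implies $\int\phi w\le\int\phi'w$ for every symmetric $w\ge0$. Combining this with the Riesz inequality, we find for symmetric $h'$ that
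\BE
\label{order}
h\prec h'\ \mbox{for all }s\quad\Longrightarrow\quad
\hat Gh\prec\hat Gh'\ \mbox{for all }s,\qquad D[h^\star]\le D[h'].
\EE

Let $h$ be admissible. At each $s$ let $\alpha_s(q)$, $0<q<m(s)$, be the nonincreasing rearrangement of $a=h/\Pi$ with respect to the measure $\Pi\,d^dr$. Put $\Phi_s(q)=\int_0^q\alpha_s$. Then $Q_h\le\Phi_s(Q_\Pi)$. For a symmetric function $\phi$ of mass $m(s)$ define
\BE
\hat{\cal B}\phi(\rr)=\phi(\rr)\,\alpha_s\Big(\int_{r'<r}\phi\,d^dr'\Big).
\EE
This function is symmetric, and changing the integration variable to the enclosed mass gives
\BE
\label{Bprop}
Q_{\hat{\cal B}\phi}=\Phi_s(Q_\phi),\qquad\int\hat{\cal B}\phi=\int h,\qquad
\int\phi\,f^*(\hat{\cal B}\phi/\phi)=\int\Pi f^*(a).
\EE

Now iterate $h^{(0)}=h^\star$, $h^{(i+1)}=\hat{\cal B}\hat Gh^{(i)}$. The second relation in Eq.~(\ref{Bprop}) ensures that $\hat Gh^{(i)}$ always has mass $m(s)$. By Eq.~(\ref{order}),
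$$
Q_{h^{(1)}}=\Phi_s(Q_{\hat Gh^\star})\ge\Phi_s(Q_\Pi)\ge Q_{h^{(0)}},
$$
and by induction $h^{(i)}\prec h^{(i+1)}$. Splitting the time integral in $\hat G$ at $s-s'=1/2\Lambda$ gives $\sup h^{(i+1)}\le\frac12\sup h^{(i)}+{\rm const}$, so the iterates are uniformly bounded. The concave functions $Q_{h^{(i)}}$ thus increase to a Lipschitz limit with the same total mass.

Hence $h^{(i)}$ converges in $L^1$ to a symmetric source $\tilde h=\hat{\cal B}\hat G\tilde h$. Equations (\ref{order}) and (\ref{Bprop}) give
\BE
M[\tilde h]=M[h],\qquad D[h]\le D[h^\star]\le D[\tilde h].
\EE
If $h$ is a minimizer, both inequalities must be equalities. The equality case of the Riesz inequality then applies to almost every pair of times. Consequently every minimizer is symmetric about one fixed point. A nonspherical or drifting source has a strictly larger value of $M^2/4D$.

It remains to identify the minimizer with the instanton of \cite{BIS}. Multiply $h$ by a constant so that $M=2D$, which gives $D=I$, and return to the time $t=-s$. Consider the deterministic field
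\BE
z(t)=\int g_{|t-t'|}*h(t')\,dt'.
\EE
It satisfies $(\D_t-\nabla^2)z=-2\nabla^2\Pi$ and $\iint hz=2D$, and it tends to zero uniformly as $|t|\to\infty$. Solve Eq.~(\ref{veq}) with this $z$ and with $v=0$ in the remote past.

For any source $h'$ appearing in Eq.~(\ref{Y}), the Cauchy--Schwarz inequality and Eq.~(\ref{seed}) give $\iint h'z\le2\sqrt{D[h']I}\le A_0+\mu'$. By Eq.~(\ref{dual}), $\bar v\le A_0$ everywhere and at all times. Equation (\ref{smooth}) then shows that $\int\Pi v\to0$ as $t\to+\infty$.

Now integrate Eq.~(\ref{ident}) over all times. The left-hand side gives zero, and the first term on the right gives $2D-M=0$. The last bracket must therefore vanish, that is, $a=f'(u)$, where any intermediate slope is allowed at a corner of $f$. We arrive at
\BE
\label{ham}
\D_tu=\nabla^2u+f(u)-2\nabla^2\Pi,\qquad\D_t\Pi=-\nabla^2\Pi-f'(u)\Pi.
\EE
For the linear law and $\Theta=1-u$ these are the Hamilton equations of \cite{BIS}. Both fields are spherically symmetric. The solution is critical: if $z$ is multiplied by $1+\delta$ with $\delta>0$, Eq.~(\ref{ident}) gives $\liminf\int\Pi v\ge2\delta I$, and since the mass of $\Pi$ tends to zero, $\max\bar v\to\infty$.

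Finally, for any admissible source put $E(s)=\frac12\int\Pi^2d^dr$. Then
\BE
\label{energy}
\frac{dE}{ds}=\int h\Pi\,d^dr-\int(\nabla\Pi)^2d^dr.
\EE
Since $h$ is integrable and $\Pi\le{\rm const}\cdot m$, we have $E\to0$ at both ends of the time axis. Hence $I=D=\iint(\nabla\Pi)^2$ for the instanton. This is $-s_0$ in the notation of \cite{BIS}.

\section{The action in three dimensions}
\label{sec3}

Any admissible source gives an upper bound on $I$. For the source (\ref{h0}), $M=f^*(\bar a)\int_B\psi/\lambda$ and $D=\bar a\int_B\psi^2/2\lambda$, so that
\BE
\label{upper}
I\le\frac{f^*(\bar a)^2\left(\int_B\psi\right)^2}{2\lambda\bar a\int_B\psi^2}.
\EE
For the linear law we may take $\bar a=1$. Put $\lambda=\kappa^2$, $\kappa=\sin\alpha$ and $k=\cos\alpha$. In three dimensions $\psi=\sin(kr)/r$ inside a ball of radius $R=(\pi/2+\alpha)/k$, and
\BE
\label{up3}
I\le\frac{4\pi(1+\kappa R)^2}{k^2\kappa^2(R+\kappa)}.
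\EE
At $\alpha=0.56$ we have $R=2.515$, and the right-hand side is $111.13$.

A lower bound has to hold for all sources. We shall prove, for any $d$ and any of our cooling laws, that
\BE
\label{lower}
I\ge\frac N{d+2},\qquad
N=\inf\Big\{\int u^2:\ u\not\equiv0,\ \int(\nabla u)^2\le\int uf(u)\Big\}.
\EE
The functions in the definition of $N$ do not depend on time. By a dilation, that definition is equivalent to the inequality
\BE
\label{GN}
\int uf(u)\le\Big(\frac1N\int u^2\Big)^{2/d}\int(\nabla u)^2\qquad\mbox{for all }u.
\EE

Let $h$ be admissible and $c>0$. We use $f^*(a)\ge ac\Pi-f(c\Pi)$, then Eq.~(\ref{GN}) with $u=c\Pi$, and then Eq.~(\ref{energy}). At each $s$ this gives
\BE
\label{step}
\int\Pi f^*(a)\,d^dr\ge c(1-\theta)\int h\Pi\,d^dr+c\,\theta\,\frac{dE}{ds},\qquad
\theta=\Big(\frac{2c^2E}N\Big)^{2/d}.
\EE
We choose $c(s)$ so that $c(1-\theta)$ equals a constant $\gamma$. This requires
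\BE
\label{branch}
2\gamma^2E=N\theta^{d/2}(1-\theta)^2.
\EE
The right-hand side has a single maximum on $[0,1]$, at $\theta_m=d/(d+4)$. Let $E(s)$ take its largest value at $s_m$, and fix $\gamma$ so that the two maxima coincide. For $s<s_m$ take the root $\theta\ge\theta_m$, and for $s>s_m$ take the root $\theta\le\theta_m$.

On each half of the time axis $\theta$ is then a function of $E$ alone, so the last term of Eq.~(\ref{step}) is a total derivative there. As $s$ runs from $-\infty$ to $+\infty$, $\theta$ goes from $1$ to $0$. Integrating by parts,
\BE
\int c\,\theta\,dE=\gamma\int_{\theta=1}^{\theta=0}\frac\theta{1-\theta}\,dE
=\gamma\int_0^1\frac{E\,d\theta}{(1-\theta)^2}=\frac N{\gamma(d+2)}.
\EE
Thus $M\ge\gamma D+N/[\gamma(d+2)]\ge2\sqrt{DN/(d+2)}$, which proves Eq.~(\ref{lower}).

For the linear law $N$ can be found explicitly. Write $W=\int(\nabla u)^2$ and $F=\int u(u-1)_+$. Symmetric rearrangement does not increase $W$, so a minimizing sequence can be taken symmetric. It is bounded in $H^1$, since $W\le F\le\int u^2$. The sets $u>1$ lie in a fixed ball, so $F$ converges along a subsequence. In $d=3$ the inequalities $W\le F\le\int u^4\le{\rm const}\cdot W^{3/2}(\int u^2)^{1/2}$ keep $F$ away from zero. A minimizer therefore exists, and it has $W=F$.

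Let $B$ be the ball, of radius $R$, in which the minimizer exceeds $1$. For any function, $F\ge\int_B(u^2-u)$, with equality at the minimizer. Hence the minimizer is also a local minimum of the smooth functional $(\int u^2)[W/\int_B(u^2-u)]^{d/2}$. It follows that
\BE
\label{EL}
-\nabla^2u+\omega u=\left(u-\tfrac12\right)1_B,\qquad u(R)=1,
\EE
with $\omega=2W/(d\int u^2)\in(0,1)$. Multiplying by $u$ and using $W=F$, we get $\omega N=\frac12\int_Bu$. Now put $\omega=\kappa^2$, again with $\kappa=\sin\alpha$ and $k=\cos\alpha$. Integration of Eq.~(\ref{EL}) over $B$ gives
\BE
\label{mass}
k^2\int_Bu=\tfrac12|B|+|\D B|\,|u'(R)|,
\EE
where $|B|$ and $|\D B|$ are the volume and the surface area of the ball.

In three dimensions $u=1/(2k^2)+C\sin(kr)/r$ inside the ball and $u=(R/r)e^{-\kappa(r-R)}$ outside. Let $x=kR$ and $j(x)=\sin x/x$. Continuity of $u$ and $u'$ gives $\cos(x-2\alpha)=-j(x)$. For a decreasing profile $C>0$, $\cos x<0$, and $x$ does not exceed the position $x_1\approx4.49$ of the first minimum of $j$. This leaves one branch,
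\BE
\label{alpha}
2\alpha=x-\frac\pi2-\arcsin j(x),\qquad2<x\le x_1.
\EE
From Eq.~(\ref{mass}), $N$ is a value of the function
\BE
\label{Ncal}
{\cal N}(\alpha)=2\pi\left[\frac x{\kappa^2k^3}+\frac{x^2}{\kappa k^4}+\frac{x^3}{6\kappa^2k^5}\right].
\EE

This function is convex. Indeed, $\arcsin j$ decreases on the interval (\ref{alpha}). Its second derivative has the sign of $(1-j^2)j''+jj'^2$, where $j''=-j-2j'/x$, and is positive there. So $x(\alpha)$ is convex, with $0<dx/d\alpha\le2<x$. The logarithm of each term in Eq.~(\ref{Ncal}) therefore has a second derivative of at least $-3+1/\kappa^2+3/k^2>0$.

For $x=2.66$, $2.68$, $2.70$ one finds $\alpha=0.4571$, $0.4711$, $0.4851$ and ${\cal N}=448.03$, $447.43$, $448.07$. By convexity ${\cal N}>446.7$ everywhere. Together with Eqs.~(\ref{up3}) and (\ref{lower}) this gives, in the limit (\ref{main}),
\BE
\label{res3}
\ln P_L\simeq-I\,\frac{nc_p(T_\infty-T_c)^2}{T_\infty^2}(\chi\taup)^{3/2},\qquad89.3<I<111.2.
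\EE

The numerical values $-s_0=100.73$ and $100.23$ of \cite{BIS} lie inside this interval. The nucleation rate given there, however, has the exponent $s_0/2\eps$, which corresponds to $I\approx50$. This is excluded by Eq.~(\ref{res3}). Equations (\ref{main}) and (\ref{ham}) show that the exponent is $s_0/\eps$, so the exponential factor in the rate is the square of the one stated in \cite{BIS}.

\section{The two-dimensional gas}

Nothing in Eqs.~(\ref{main})--(\ref{ham}) requires a stationary nucleus. The instanton therefore exists in the infinite plane, and no limit on the system size or on the duration of the fluctuation is needed to define its action.

For the bounds we set $x=kR$, $y=\kappa R$ and ${\cal K}(y)=yK_1(y)/K_0(y)$, where $K_n$ are modified Bessel functions. In Eq.~(\ref{upper}) we have $\psi=J_0(kr)$ inside the ball, with $xJ_1(x)/J_0(x)={\cal K}(y)$ and $R^2=x^2+y^2$. Thus
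\BE
I\le\frac{2\pi(x^2+y^2)^2}{x^2y^2}\,\frac{J_1^2(x)}{J_0^2(x)+J_1^2(x)}.
\EE
For $y=1$ we have ${\cal K}=1.4296$ and $x=1.433$, and the right-hand side is $14.23$.

In two dimensions $W$ is invariant under dilations, and Eq.~(\ref{GN}) can be written as
\BE
\frac1N=\sup_{b>0}b^2\omega(b),\qquad
\omega(b)=\sup_{W=1}\frac{\int u(u-b)_+}{\int u^2}.
\EE
As a supremum of convex decreasing functions, $\omega(b)$ is convex and decreasing, with $\omega(0)=1$. A few of its values therefore suffice to bound it.

For $b>0$ the supremum is attained, by the compactness argument of Sec.~\ref{sec3} with $\int u^2=1$ fixed by a dilation. After division by $b$ and another dilation, the maximizer solves Eq.~(\ref{EL}) with $\omega=\omega(b)$. It has $W=b^{-2}$ and $F=\omega\int u^2$, so multiplication by $u$ gives $b^{-2}=\frac12\int_Bu$. Inside the ball $u=1/(2k^2)+CJ_0(kr)$, and outside $u=K_0(\kappa r)/K_0(y)$. The matching condition and Eq.~(\ref{mass}) become
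\BE
\label{match2}
\Big(1-\frac1{2k^2}\Big)\frac{xJ_1(x)}{J_0(x)}={\cal K}(y),\qquad
\frac1{b^2}=\frac\pi{k^2}\Big[\frac{x^2}{4k^2}+{\cal K}(y)\Big],\qquad y=\frac{\kappa x}k.
\EE
For $\omega<1/2$ a decreasing profile has $x$ below the first zero of $J_0$. The root is unique there, since $J_1/J_0$ increases and $K_1/K_0$ decreases. For $\omega=1/2$, $x$ equals that zero. Tabulated values of the Bessel functions give
\begin{center}
\begin{tabular}{l|ccccc}
$\omega$&$1/2$&$1/4$&$1/5$&$1/10$&$1/26$\\ \hline
$x$&2.405&1.969&1.870&1.628&1.402\\
$b^{-2}$ (rounded down)&36.1&11.99&9.63&5.86&3.77
\end{tabular}
\end{center}
By convexity, $\omega(b)$ lies below the broken line through $(b,\omega)=(0,1)$ and these five points. On that line $b^2\omega<0.02105$, the largest value being reached on the segment between $\omega=1/2$ and $\omega=1/4$.

Beyond the last point we use $u(u-b)_+\le0.082\,u^6/b^4$ and
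\BE
\int u^6\le\frac1{4\pi}\Big(\int|\nabla u^3|\Big)^2\le\frac9{4\pi}W\int u^4\le\frac9{4\pi}\,\frac{W^2\int u^2}{5.85}.
\EE
The first step is the isoperimetric inequality and the last is Eq.~(\ref{sharp}) below. Thus $\omega\le0.0101/b^4$. Together with $\omega\le1/26$ this gives $b^2\omega\le\sqrt{0.0101/26}<0.02$. We conclude that $N>47.5$, and
\BE
\label{res2}
\ln P_L\simeq-I\,\frac{nc_p(T_\infty-T_c)^2}{T_\infty^2}\,\chi\taup,\qquad11.8<I<14.3.
\EE
Again the value $-s_0=13.6$ of \cite{BIS} is inside the interval, while the exponent stated there corresponds to $I=6.8$ and is excluded.

\section{Other cooling laws}

The linear law is only an approximation to the phonon losses. We now show that for any convex law the barrier is fixed, up to a factor smaller than two, by the single number
\BE
\Gamma=\max_{u>0}\frac{f(u)}{u^p},\qquad p=1+\frac4d.
\EE

The sharp Gagliardo--Nirenberg inequality \cite{Wei,Lieb} reads
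\BE
\label{sharp}
{\cal G}_d\int|u|^{p+1}\le\Big(\int u^2\Big)^{2/d}\int(\nabla u)^2,\qquad{\cal G}_2=5.850\ldots,\quad{\cal G}_3\approx9.578.
\EE
Since $uf(u)\le\Gamma|u|^{p+1}$, it gives $N\ge({\cal G}_d/\Gamma)^{d/2}$, and Eq.~(\ref{lower}) yields a lower bound on $I$.

For the upper bound, let the maximum defining $\Gamma$ be reached at $u_0$. The convex function $f$ touches $\Gamma u^p$ there from below. Hence $\bar a=p\Gamma u_0^{p-1}$ is a slope of $f$, and $f^*(\bar a)/\bar a=(1-1/p)u_0$. Insert this $\bar a$ into Eq.~(\ref{upper}) and rescale lengths by $\bar a^{-1/2}$. If $U_d$ is the upper bound found for the linear law, we get $I\le[f^*(\bar a)/\bar a]^2\,\bar a^{-d/2}U_d$, in which $u_0$ cancels. Thus
\BE
\frac{{\cal G}_d^{\,d/2}}{d+2}\le I\,\Gamma^{d/2}\le\Big(\frac4{d+4}\Big)^2p^{-d/2}\,U_d.
\EE
In physical units the result is
\BE
\label{univ}
\ln P_L\simeq-c\,\frac{nc_p}{T_\infty^2}\left[\chi\,\min_{T<T_c}\frac{(T_\infty-T)^{1+4/d}}{{\cal R}(T)}\right]^{d/2}.
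\EE
For every convex law of bounded slope, $5.9<c<10.2$ in three dimensions and $1.46<c<2.12$ in two. For example, let ${\cal R}\propto(T_c-T)^\beta$ with $1\le\beta<1+4/d$, continued linearly at temperatures well below the minimum in Eq.~(\ref{univ}). The barrier then scales as $(T_\infty-T_c)^{2-d(\beta-1)/2}$.

\section{Conclusion}

We have shown that the nucleation exponent of the cooled gas equals $I/\eps$, with $I$ given by the variational principle (\ref{I}). The minimum is attained on a spherical instanton with a fixed center, in two dimensions as well as in three. Its action is determined to about $\pm11\%$ by bounds that cover all fluctuations, and Eq.~(\ref{univ}) extends the result to other cooling laws.

We have also found the range in which the instanton picture holds. By Eqs.~(\ref{upP}) and (\ref{nobar}), the temperature fluctuations in a cell of the cutoff size must be small compared with $T_\infty-T_c$. Since $I/\eps=I/[(4\pi\ell^2)^{d/2}\sigma^2]$, this condition fails while the exponent is still of order $\ell^{-d}$. The rate formula therefore cannot be extrapolated to temperatures at which its exponent is of order unity.

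Some questions remain open. We have not proved that the spherical instanton is unique, so the identification of $I$ with the numerical values of \cite{BIS} is established only to the accuracy of our bounds. The preexponential factor has not been calculated. As in the calculation of the action in \cite{BIS}, convection and superfluid heat transfer are neglected, and the later formation of vortices lies outside the present treatment.

\end{document}
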